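\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
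\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Permutation-invariant optimizers without convexity]{Permutation-Invariant Optimizers for Nonconvex Vector Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Issa proved that the limit free energy of a convex permutation-invariant vector spin glass is given by an optimization over permutation-invariant paths, and that the optimizer is unique when the covariance involves only the diagonal overlaps. For nonconvex diagonal models, he obtained the same formula under the hypothesis that there is no first order phase transition.

We show that, once the empirical measure of the spins is permutation-invariant, both the reduction to invariant paths and the uniqueness of the invariant order parameter hold for every permutation-invariant covariance function, convex or not, diagonal or not. As a consequence, the balanced free energy of every nonconvex diagonal model is given by Issa's scalar Parisi formula, at every temperature and for every invariant reference measure.

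We also show that the formula is false in general for the unconstrained system, and that balancing the self-overlaps is not enough to prevent the symmetry from breaking.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preamble}

Fix an integer $D>1$ and let $\B$ be the closed unit ball of $\R^D$. A configuration $\sigma\in\B^N$ is a $D\times N$ matrix, whose columns $\sigma_1,\dots,\sigma_N$ are the spins. We consider centered Gaussian processes $H_N$ such that
\[
\E[H_N(\sigma)H_N(\sigma')]=N\xi\Big(\frac{\sigma\sigma'^*}{N}\Big),
\]
where $\xi:\R^{D\times D}\to\R$ is an everywhere absolutely convergent power series with $\xi(0)=0$. We never assume that $\xi$ is convex unless we say so. Given a probability measure $P_1$ on $\B$, we set $P_N=P_1^{\otimes N}$ and
\begin{equation}\label{e.fe}
\bar F_N(t)=-\frac1N\E\log\int\exp\Big(\sqrt{2t}H_N(\sigma)-Nt\xi\Big(\frac{\sigma\sigma^*}{N}\Big)\Big)\,\d P_N(\sigma).
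\end{equation}
The associated Gibbs measure is denoted by $\la\cdot\ra$.

Let $\mathscr S_D$ be the group of $D\times D$ permutation matrices. We call $\xi$ \emph{invariant} if $\xi(sRs^*)=\xi(R)$ for all $s\in\mathscr S_D$ and all $R$, and \emph{diagonal} if $\xi(R)$ is a function of $R_{11},\dots,R_{DD}$. The set of probability measures on $\B$ that are preserved by $\mathscr S_D$ is denoted by $\cI$.

Invariant order parameters are described by $r\in\{1,2\}$ orthogonal projections. Writing $\mathbf 1_D$ for the $D\times D$ matrix of ones, we take
\begin{equation}\label{e.proj}
\begin{aligned}
&r=1,\quad \Pi_1=\id_D &&\text{if $\xi$ is diagonal,}\\
&r=2,\quad \Pi_1=\id_D-\frac{\mathbf 1_D}{D},\quad \Pi_2=\frac{\mathbf 1_D}{D} &&\text{otherwise.}
\end{aligned}
\end{equation}
Let $\cQ$ be the set of bounded c\`adl\`ag paths $[0,1)\to\R_+^r$ with nondecreasing coordinates, and let $\la\cdot,\cdot\ra$ be the scalar product of $L^2$. For $q\in\cQ$ and $x\in\R^r$, we set
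\[
q^\perp=\sum_{j=1}^r q_j\Pi_j,\qquad \xi_\perp(x)=\xi\Big(\sum_{j=1}^r\frac{x_j\Pi_j}{\tr\Pi_j}\Big).
\]
We denote by $\psi_P(q)$ the cascade transform of a measure $P$ at the path $q^\perp$, see Section~\ref{s.enriched}. The invariant Parisi formula is
\begin{equation}\label{e.parisi}
\cP(t)=\sup_{q\in\cQ}\inf_{p\in\cQ}\Big\{\psi_{P_1}(q)-\la p,q\ra+t\int_0^1\xi_\perp(p(u))\,\d u\Big\}.
\end{equation}
When $\xi$ is diagonal, the function $\xi_\perp$ is convex on $\R_+$ even if $\xi$ is not. The infimum can then be computed pointwise, and with $\xi_\perp^*(y)=\sup_{x\geq0}\{xy-\xi_\perp(x)\}$ we have
\begin{equation}\label{e.scalar}
\cP(t)=\sup_{q\in\cQ}\Big\{\psi_{P_1}(q)-t\int_0^1\xi_\perp^*\Big(\frac{q(u)}t\Big)\,\d u\Big\}.
\end{equation}
Our starting point is \cite[Theorems~1.2--1.5]{issa}, which we summarize as follows.

\begin{theorem}[\cite{issa}]\label{t.issa}
Let $\xi$ be invariant, $P_1\in\cI$ and $t>0$.
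\begin{enumerate}
\item If $\xi$ is convex on the cone $S^D_+$ of positive semi-definite matrices, then $\bar F_N(t)\to\cP(t)$. If moreover $\xi$ is diagonal and $P_1$ is not a Dirac mass, then \eqref{e.scalar} has a unique maximizer.
\item If $\xi$ is diagonal, then $\limsup_N\bar F_N(t)\leq\cP(t)$. If moreover there is no first order phase transition, in the sense that the viscosity solution of the Hamilton-Jacobi equation of the model is differentiable at regular paths, then $\bar F_N(t)\to\cP(t)$.
\end{enumerate}
\end{theorem}

\subsection{Main results}

We show that in a nonconvex model, the only obstruction to Theorem~\ref{t.issa}(1) is a breaking of the symmetry by the empirical measure $\mu_\sigma=\frac1N\sum_{i}\delta_{\sigma_i}$.

We first fix this measure. Call \emph{$N$-type} a measure of the form $\mu_\sigma$ with $\sigma\in\B^N$. For an $N$-type $\nu_N$, let $\bar F_N^{\nu_N}(t)$ be defined by \eqref{e.fe}, with $P_N$ replaced by the uniform probability measure on $\{\sigma:\mu_\sigma=\nu_N\}$. Following \cite{chi}, for a probability measure $\nu$ on $\B$ we set
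\begin{equation}\label{e.phi}
\varphi^\nu(q)=\sup_{h\in C(\B)}\Big\{\psi_{e^h\nu}(q)+\int h\,\d\nu\Big\}.
\end{equation}
An index $j\in\{1,\dots,r\}$ is \emph{active} for $\nu$ if $\tau\mapsto\Pi_j\tau$ is not $\nu$-almost surely constant. A field acting along an inactive index does not distinguish between spins.

\begin{theorem}\label{t.main}
Let $\xi$ be invariant, $\nu\in\cI$ and $t>0$. For every sequence of $N$-types $\nu_N$ converging weakly to $\nu$, the free energy $\bar F_N^{\nu_N}(t)$ converges to
\begin{equation}\label{e.hopf}
f^\nu(t)=\sup_{p\in\cQ}\inf_{q\in\cQ}\Big\{\varphi^\nu(q)-\la p,q\ra+t\int_0^1\xi_\perp(p(u))\,\d u\Big\}.
\end{equation}
The supremum is attained, and at every maximizer $p$ the infimum is attained at the path $q^*=t\nabla\xi_\perp(p)$. This order parameter is unique: for every index $j$ that is active for $\nu$, the path $q_j^*$ does not depend on the choice of $p$.
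\end{theorem}

Next, we return to the measure $P_N$ and only ask the system to be balanced. Let $\dist$ be the $1$-Wasserstein distance, let
\[
\Sigma_N^\eps=\{\sigma\in\B^N:\dist(\mu_\sigma,\cI)<\eps\},
\]
and let $\bar F_N^\eps(t)$ be defined by \eqref{e.fe} with the integral restricted to $\Sigma_N^\eps$. We denote the relative entropy by $\Ent(\cdot\,|\,\cdot)$.

\begin{theorem}\label{t.balanced}
Let $\xi$ be invariant, $P_1\in\cI$ and $t>0$. Then
\begin{equation}\label{e.balanced}
\lim_{\eps\to0}\limsup_{N\to+\infty}\Big|\bar F_N^\eps(t)-\min_{\nu\in\cI}\big\{\Ent(\nu\,|\,P_1)+f^\nu(t)\big\}\Big|=0.
\end{equation}
Assume in addition that $\xi_\perp$ is convex on $\R^r_+$, as is the case for every diagonal~$\xi$. Then the minimum in \eqref{e.balanced} equals $\cP(t)$, the supremum in \eqref{e.parisi} is attained, and any two maximizers agree at every index that is active for $P_1$.
\end{theorem}

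In the balanced state, the conclusion of Theorem~\ref{t.issa}(2) therefore holds with no hypothesis on phase transitions. One would like to drop the constraint as well. This is not possible in general.

\begin{theorem}\label{t.free}
Let $\xi$ be invariant and diagonal, and let $P_1\in\cI$.
\begin{enumerate}
\item Let $\rho=\min\{|a|^2:a\in\supp P_1\}$. If $\xi(aa^*)<\xi_\perp(\rho)$ for some $a\in\supp P_1$, then $\limsup_N\bar F_N(t)<\cP(t)$ for all large $t$.
\item Let $t>0$. If $\liminf_N\E\la\mathbf 1_{\Sigma_N^\eps}\ra>0$ for every $\eps>0$, then $\bar F_N(t)\to\cP(t)$. This is the case for all $t$ when $P_1$ is the measure on $\{\pm D^{-1/2}\}^D$ with weights proportional to $\exp(J\tau_1\cdots\tau_D)$, for any $J\in\R$.
\end{enumerate}
\end{theorem}

For $\xi(R)=\sum_{d<d'}R_{dd}R_{d'd'}$, the first part applies to every $P_1\in\cI$ that is carried by the unit sphere but not by $\{\pm D^{-1/2}\}^D$. In all these models, the hypothesis of Theorem~\ref{t.issa}(2) and its conclusion both fail.

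These counterexamples use the correction term in \eqref{e.fe}. The last result shows that the symmetry can also break when the self-overlaps are fixed and equal, so that this term is a constant. This is why the constraint in Theorem~\ref{t.balanced} bears on the whole empirical measure.

\begin{theorem}\label{t.selfoverlap}
Let $D=2$ and $\xi(R)=R_{11}R_{22}$. There exist a finitely supported $P_1\in\cI$, numbers $s,t>0$, and a measure $\nu_*$ in the set $\mathcal M_s$ of probability measures satisfying $\int\tau_1^2\,\d\nu=\int\tau_2^2\,\d\nu=s$, such that for all $N$-types $\nu_N\to\nu_*$,
\[
\Ent(\nu_*\,|\,P_1)+\limsup_{N\to+\infty}\bar F_N^{\nu_N}(t)<\inf_{\nu\in\cI\cap\mathcal M_s}\big\{\Ent(\nu\,|\,P_1)+f^\nu(t)\big\}.
\]
\end{theorem}

Two questions are not settled here. We do not know whether $\bar F_N(t)\to\cP(t)$ for every invariant diagonal $\xi$ and every invariant measure on $\{\pm D^{-1/2}\}^D$. Also, as in \cite{issa}, uniqueness is proved within the class of invariant paths, and not among all matrix-valued paths.

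\subsection{Motivations and earlier work}

The reduction to invariant order parameters was first proved for the Potts model, by Bates and Sohn in the balanced state \cite{bs1} and by Chen with the correction term \cite{chenpotts}. With neither the constraint nor the correction, the symmetry can break \cite{mcolor}. For nonconvex models, the upper bound of Theorem~\ref{t.issa}(2) has a counterpart for a wider class of multi-species models \cite{bs2}. It has been shown to be sharp for centered Ising spins \cite{ho1,cim2} and for spherical spins \cite{cmsph}. In those works the species are independent under the reference measure, while $P_1$ is an arbitrary invariant measure in Theorem~\ref{t.balanced}.

The free energy of nonconvex vector spin glasses is now known to converge \cite{ho2}. Its limit was identified by Boursier and Mourrat for multi-species Ising models with external fields \cite{bm}, and in general by Chen, Ho and Issa \cite{chi}, as a minimum over all empirical measures of an entropy plus the solution of a Hamilton-Jacobi equation on matrix-valued paths. These three papers build on a log-concavity argument of Aronow and Lopatto. The main estimate of \cite{chi}, recalled in Theorem~\ref{t.chi}, is an essential input for us. We reduce this equation by symmetry in the way \cite{issa} does. To solve it we need the convexity of $\varphi^\nu$. Convexity results of this kind appear in \cite{ho1,cim2,bm,chensph}. We include a proof for vector spins for completeness, by the method of the matrix-valued Pr\'ekopa theorem \cite{raufi,ce}.

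Uniqueness of the optimizer is due to Auffinger and Chen for $D=1$ \cite{ac}. It was extended to convex multi-species models in \cite{cim1}, and to convex vector models with a nondegenerate cascade field in \cite{ci}. For vector spins, the strict concavity used in \cite{ac} was proved in \cite{chenpde} along a fixed curve of matrices. This is what limits the uniqueness in Theorem~\ref{t.issa} to the case $r=1$. The main new point of the present paper is that $\varphi^\nu(q)$ is strictly concave \emph{jointly} in the laws of $q_1,\dots,q_r$, although the curve drawn by $q$ moves with these laws and the components $\Pi_j\tau$ of the spin are dependent. The concavity comes from Minkowski's inequality: among all the orders in which the Gaussian increments can be integrated, the one used by the cascade gives the largest value. This property passes through Legendre transforms, so it can be used without any convexity of $\xi$.

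\subsection{Organization of the paper}

Section~\ref{s.enriched} collects the results that we quote. Section~\ref{s.objects} contains elementary facts on invariant matrices and paths. In Section~\ref{s.initial} we study the function $\varphi^\nu$. The formulas of Theorems~\ref{t.main} and~\ref{t.balanced} are proved in Section~\ref{s.hj}, and the uniqueness statements in Section~\ref{s.unique}. Section~\ref{s.free} is devoted to Theorems~\ref{t.free} and~\ref{t.selfoverlap}. The function $\xi$ is invariant throughout.

\section{The enriched free energy}\label{s.enriched}

Let $\mathfrak R$ be the continuous Poisson-Dirichlet cascade of \cite[Section~4]{cm}, with overlap $\alpha\wedge\alpha'$. Given a bounded c\`adl\`ag nondecreasing path $\fq:[0,1)\to S^D_+$, let $W_N^\fq(\alpha)\in\R^{D\times N}$ be a centered Gaussian process whose columns are independent, each with covariance $\fq(\alpha\wedge\alpha')$. We write $\fq(1)$ for the limit of $\fq$ at $1$. For a nonzero finite measure $\lambda$ on $\B^N$, we set
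\begin{gather*}
H_N^{t,\fq}(\sigma,\alpha)=\sqrt{2t}H_N(\sigma)-Nt\xi\Big(\frac{\sigma\sigma^*}N\Big)+\sqrt2W_N^\fq(\alpha)\cdot\sigma-\fq(1)\cdot\sigma\sigma^*,\\
\bar F_{N,\lambda}(t,\fq)=-\frac1N\E\log\iint\exp\big(H_N^{t,\fq}(\sigma,\alpha)\big)\,\d\lambda(\sigma)\,\d\mathfrak R(\alpha).
\end{gather*}
We write $\bar F_N^{\nu_N}(t,\fq)$ when $\lambda$ is uniform on $\{\mu_\sigma=\nu_N\}$. The cascade transform of a nonzero finite measure $P$ on $\B$ is $\psi_P(q)=\bar F_{1,P}(0,q^\perp)$.

For step paths, $\psi_P$ is given by the usual recursion \cite[Chapter~2]{pan}. With $Z$ a standard Gaussian vector, $\Delta\in S^D_+$ and $z\in(0,1]$, let
\[
S_{z,\Delta}g(x)=\frac1z\log\E\exp\big(zg(x+\sqrt{2\Delta}Z)\big),\qquad S_{0,\Delta}g(x)=\E g(x+\sqrt{2\Delta}Z).
\]
Suppose that $0=z_0<\dots<z_{n+1}=1$ and that $q^\perp=\Delta_0+\dots+\Delta_k$ on $[z_k,z_{k+1})$. Then
\begin{equation}\label{e.recursion}
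-\psi_P(q)=S_{z_0,\Delta_0}\cdots S_{z_n,\Delta_n}g(0),\qquad g(x)=\log\int e^{x\cdot\tau-\tau\cdot q^\perp(1)\tau}\,\d P(\tau).
\end{equation}

The next statement is contained in \cite[Propositions~4.8 and~5.1]{cm} and \cite[Lemmas~2.1 and~2.3]{chi}.

\begin{proposition}[\cite{cm,chi}]\label{p.basic}
There is a constant $C$ depending only on $\xi$ such that the following holds.
\begin{enumerate}
\item We have $|\bar F_{N,\lambda}(t,\fq)-\bar F_{N,\lambda}(t',\fq')|\leq C|t-t'|+|\fq-\fq'|_{L^1}$. The function $\bar F_{N,\lambda}$ is Fr\'echet differentiable relative to its domain, for the norm of $\R\times L^2$. Its gradient in $\fq$ is a nondecreasing $S^D_+$-valued path bounded by $1$, it is a $16N$-Lipschitz function of $\fq$ in $L^1$, and
\[
\la\kappa,\nabla\bar F_{N,\lambda}(t,\fq)\ra=\E\Big\la\kappa(\alpha\wedge\alpha')\cdot\frac{\sigma\sigma'^*}N\Big\ra.
\]
Here $(\sigma,\alpha)$ and $(\sigma',\alpha')$ are two replicas for $H_N^{t,\fq}$, and $\alpha\wedge\alpha'$ is uniform on $[0,1]$ under $\E\la\cdot\ra$.
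\item If two probability measures $\lambda,\lambda'$ have a coupling under which almost surely $\frac1N\sum_i|\sigma_i-\sigma_i'|\leq\eta$, then
\[
|\bar F_{N,\lambda}(t,\fq)-\bar F_{N,\lambda'}(t,\fq)|\leq C\eta\,(t+|\fq|_{L^\infty}).
\]
\end{enumerate}
\end{proposition}

We use the second part as follows. Let $\lambda$ be a probability measure that is invariant under permutations of the $N$ sites and is carried by $\{\dist(\mu_\sigma,\nu_N)\leq\eta\}$. Match the spins of $\sigma$ optimally with the atoms of $\nu_N$, and apply the same uniform random permutation to both configurations. This coupling gives
\begin{equation}\label{e.coupling}
|\bar F_{N,\lambda}(t,\fq)-\bar F_N^{\nu_N}(t,\fq)|\leq C\eta\,(t+|\fq|_{L^\infty}).
\end{equation}
In particular $\bar F_N^{\nu_N}(t,\fq)$ is Lipschitz in $\nu_N$, uniformly in $N$.

Finally, we recall \cite[Proposition~3.1 and (1.11)]{chi}.

\begin{theorem}[\cite{chi}]\label{t.chi}
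There is a constant $C$ depending only on $D$ and $\xi$ such that, for every $N$-type $\nu_N$, all $t,\eps>0$ and every $\fq\in C^1([0,1];S^D_+)$ with $\dot\fq\geq\eps\,\id_D$,
\[
\Big|\partial_t\bar F_N^{\nu_N}(t,\fq)-\int_0^1\xi\big(\nabla\bar F_N^{\nu_N}(t,\fq)(u)\big)\,\d u\Big|\leq C(N\eps)^{-1/3}.
\]
If the $N$-types $\nu_N$ are carried by a fixed finite set and converge to $\nu$, then $\bar F_N^{\nu_N}(0,q^\perp)\to\varphi^\nu(q)$ for every $q\in\cQ$.
\end{theorem}

\section{Permutation-invariant objects}\label{s.objects}

\subsection{Permutation-invariant matrices}

A symmetric matrix $a$ that commutes with $\mathscr S_D$ is a linear combination of $\id_D$ and $\mathbf 1_D$. In both cases of \eqref{e.proj}, it therefore commutes with each $\Pi_j$ and satisfies
\begin{equation}\label{e.reduction}
\xi(a)=\xi_\perp(\Pi_1\cdot a,\dots,\Pi_r\cdot a).
\end{equation}
By \cite[Proposition~6.6]{mfree}, we can write $\xi(a)=\sum_{k\geq1}C^{(k)}\cdot a^{\otimes k}$ with positive semi-definite matrices $C^{(k)}$. Tensor products of the $\Pi_j$ are positive semi-definite, so \emph{the power series $\xi_\perp$ has nonnegative coefficients}. It follows that $\nabla\xi_\perp(p)\in\cQ$ for every $p\in\cQ$, and that $\xi_\perp$ is convex on $\R_+$ when $r=1$. We write
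\[
\cH(p)=\int_0^1\xi_\perp(p(u))\,\d u,\qquad \ell=\max_j\partial_j\xi_\perp(1,\dots,1).
\]

\subsection{Mixtures of paths}

Let $\cQ_R$ be the set of paths in $\cQ$ with values in $[0,R]^r$. By Helly's theorem, it is compact in $L^1$ and in $L^2$. For $q\in\cQ$, let $\Law(q_j)$ be the image of the Lebesgue measure on $[0,1)$ under $q_j$, and let $\zeta_j^q$ be its distribution function. A path is determined by these $r$ laws, and $|\zeta_j^q-\zeta_j^{q'}|_{L^1}=|q_j-q'_j|_{L^1}$.

For $\lambda\in(0,1)$, the \emph{mixture} $[q^0,q^1]_\lambda\in\cQ$ is the path whose $j$-th coordinate has law $(1-\lambda)\Law(q_j^0)+\lambda\Law(q^1_j)$, for every $j$. A function $J$ on $\cQ$ is \emph{mixture-concave} if
\[
J([q^0,q^1]_\lambda)\geq(1-\lambda)J(q^0)+\lambda J(q^1)
\]
for all $q^0,q^1,\lambda$, and \emph{mixture-convex} if $-J$ is mixture-concave. The words convex and concave alone refer to the linear structure of $L^2$. We set
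\[
J^*(p)=\sup_{q\in\cQ}\{\la p,q\ra-J(q)\}.
\]

\begin{lemma}\label{l.conjugate}
If $J:\cQ\to\R$ is mixture-concave, then $J^*$ is mixture-convex.
\end{lemma}

\begin{proof}
Let $p=[p^0,p^1]_\lambda$ and $q\in\cQ$. Fix $j$. For $i\in\{0,1\}$, let $w^i$ be the density of $\Law(p^i_j)$ with respect to $\Law(p_j)$, and let $u^i$ be the quantile function of the probability measure $w^i(p_j(u))\,\d u$ on $[0,1)$. The function $p_j\circ u^i$ is nondecreasing and has the law of $p^i_j$, so it equals $p_j^i$ almost everywhere. Set $q^i_j=q_j\circ u^i$. Since $(1-\lambda)w^0+\lambda w^1=1$, we have
\[
q=[q^0,q^1]_\lambda,\qquad\la p,q\ra=(1-\lambda)\la p^0,q^0\ra+\lambda\la p^1,q^1\ra.
\]
Hence $\la p,q\ra-J(q)\leq(1-\lambda)J^*(p^0)+\lambda J^*(p^1)$.
\end{proof}

\begin{lemma}\label{l.rearrangement}
The function $\cH$ is mixture-concave. Suppose that $p=[p^0,p^1]_\lambda$ and $\cH(p)=(1-\lambda)\cH(p^0)+\lambda\cH(p^1)$. Then
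\begin{gather*}
\nabla\xi_\perp(p)=[\nabla\xi_\perp(p^0),\nabla\xi_\perp(p^1)]_\lambda,\\
\la p,\nabla\xi_\perp(p)\ra=(1-\lambda)\la p^0,\nabla\xi_\perp(p^0)\ra+\lambda\la p^1,\nabla\xi_\perp(p^1)\ra.
\end{gather*}
\end{lemma}

\begin{proof}
If $\xi_\perp$ is a sum of functions of one variable, then all the claims follow from the definition of the mixture. Otherwise $r=2$. Let $\varrho$ be the law of $p$ on $\R_+^2$, and let $\varrho'$ be the combination of the laws of $p^0$ and $p^1$ with weights $1-\lambda$ and $\lambda$. These two measures have the same marginals. Since both coordinates of $p$ are nondecreasing,
\[
\varrho'(x_1>y_1,x_2>y_2)\leq\min_j\varrho(x_j>y_j)=\varrho(x_1>y_1,x_2>y_2).
\]
Integrating against $ab\,y_1^{a-1}y_2^{b-1}\d y$, with $a,b\geq1$, gives $\int x_1^ax_2^b\,\d\varrho'\leq\int x_1^ax_2^b\,\d\varrho$, with equality only if $\varrho=\varrho'$. Thus $\cH$ is mixture-concave. As $\xi_\perp$ contains such a monomial, equality forces $\varrho=\varrho'$, and the two identities follow.
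\end{proof}

\section{The initial condition}\label{s.initial}

\subsection{A representation as an optimization over couplings}

We give a version with $r$ clocks of the control and martingale representations of \cite{ac,muninv}.

Fix $T>0$. Let $B_1,\dots,B_r$ be independent standard Brownian motions on $[0,T]$, with $B_j$ taking values in the range of $\Pi_j$. We denote by $\omega$ the collection of these trajectories and by $\W$ its law, and we set $B=\sum_jB_j(T)$.

A \emph{staircase} is a continuous path $\gamma:[0,rT]\to[0,T]^r$ from $0$ to $(T,\dots,T)$ made of finitely many segments, on each of which one coordinate increases at unit speed and the others are constant. It defines the filtration $\mathcal F_s$ generated by the $B_j(y)$ with $y\leq\gamma_j(s)$. Let $s_j(y)$ be the first time at which $\gamma_j=y$.

Let $\mathcal C(\nu)$ be the set of laws $Q$ of a pair $(\omega,\tau)$ with marginals $\W$ and $\nu$, and let $I(Q)=\Ent(Q\,|\,\W\otimes\nu)$. For $q\in\cQ_T$, we set
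\begin{gather*}
M_j(y)=\Pi_j\E_Q[\tau\,|\,\mathcal F_{s_j(y)}],\\
\cJ(Q,\gamma,q)=\E_Q\big[\sqrt2\,\tau\cdot B-T|\tau|^2\big]+\sum_{j=1}^r\int_0^T\zeta_j^q(y)\,\E|M_j(y)|^2\,\d y-I(Q).
\end{gather*}

\begin{proposition}\label{p.rep}
For every probability measure $\nu$ on $\B$ and every $q\in\cQ_T$,
\begin{equation}\label{e.rep}
\varphi^\nu(q)=-\sup_{Q\in\mathcal C(\nu),\,\gamma}\cJ(Q,\gamma,q).
\end{equation}
Moreover, the following properties hold.
\begin{enumerate}
\item The function $\varphi^\nu$ is mixture-concave, and $|\varphi^\nu(q)-\varphi^\nu(q')|\leq\sum_j|q_j-q_j'|_{L^1}$.
\item For every nonzero finite measure $P$ on $\B$, the map $\nu\mapsto\Ent(\nu\,|\,P)+\varphi^\nu(q)$ is convex and lower semi-continuous, and its minimum is $\psi_P(q)$.
\item The map $\nu\mapsto\varphi^\nu(q)$ is Lipschitz for $\dist$, and $\bar F_N^{\nu_N}(0,q^\perp)\to\varphi^\nu(q)$ for all $N$-types $\nu_N\to\nu$.
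\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tilde\varphi^\nu(q)$ be the right-hand side of \eqref{e.rep}. Since $\cJ$ is affine in $(\zeta_j^q)_j$ and $|M_j|\leq1$, the function $\tilde\varphi^\nu$ satisfies (1) on $\cQ_T$. It is also continuous in $\nu$. Indeed, given $Q\in\mathcal C(\nu)$, we may draw $\tau'$ of law $\nu'$ from $\tau$ through an optimal coupling, independently of $\omega$ given $\tau$. This does not increase $I$, and it changes the other terms by $O(\dist(\nu,\nu')^{1/2})$.

\smallskip
\noindent\emph{Step 1.} We fix a step path $q$ and a staircase $\gamma$, and we optimize over $Q$.

Subdivide $\gamma$ into $n$ segments so that on the $k$-th one, the moving coordinate $j_k$ runs through an interval of length $l_k$ on which $\zeta^q_{j_k}$ is a constant $z_k$. Write $\Pi(s)=\Pi_{j_k}$ and $z(s)=z_k$ on that segment. Let $S_k=S_{z_k,l_k\Pi_{j_k}}$ and $g(x)=\log\int e^{x\cdot\tau-T|\tau|^2}\d P(\tau)$. We claim that
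\begin{equation}\label{e.step1}
S_1\cdots S_ng(0)=\max_{\nu,\;Q\in\mathcal C(\nu)}\big\{\cJ(Q,\gamma,q)-\Ent(\nu\,|\,P)\big\}.
\end{equation}
The left-hand side is $\Phi(0,0)$, where $\Phi$ solves $\partial_s\Phi+\Pi\cdot\nabla^2\Phi+z|\Pi\nabla\Phi|^2=0$ with $\Phi(rT,\cdot)=g$. For a bounded progressive process $a$, let
\[
X_s=\sqrt2\sum_jB_j(\gamma_j(s))+2\int_0^sz\Pi a.
\]
It\^o's formula gives
\[
\E g(X_{rT})-\E\int_0^{rT}z|\Pi a|^2=\Phi(0,0)-\E\int_0^{rT}z|\Pi(a-\nabla\Phi(s,X_s))|^2\,\d s.
\]
By the Gibbs variational principle, for every $Q\in\mathcal C(\nu)$,
\[
\E g(X_{rT})\geq\E_Q[\tau\cdot X_{rT}-T|\tau|^2]-I(Q)-\Ent(\nu\,|\,P),
\]
with equality when the conditional law of $\tau$ is the Gibbs measure in the field $X_{rT}$. Let $m_s=\E_Q[\tau\,|\,\mathcal F_s]$. Choosing $a=m$ gives $\geq$ in \eqref{e.step1}. For the converse, choose $a_s=\nabla\Phi(s,X_s)$, which is possible because $\nabla\Phi$ is bounded and Lipschitz. Then take for $Q$ the Gibbs coupling, and use that $2\Pi a\cdot m-|\Pi a|^2\leq|\Pi m|^2$.

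\smallskip
\noindent\emph{Step 2.} We optimize over $\gamma$.

For $0<b\leq c$ and a positive function $G(x,y)$, Minkowski's integral inequality reads
\[
\big\|\,\|G\|_{L^b(\d y)}\big\|_{L^c(\d x)}\leq\big\|\,\|G\|_{L^c(\d x)}\big\|_{L^b(\d y)}.
\]
Hence $S_kS_{k+1}\leq S_{k+1}S_k$ whenever $z_k\geq z_{k+1}$, the case of a vanishing exponent being a limit. These operators preserve order. So the left-hand side of \eqref{e.step1} can only increase when we sort the segments by nondecreasing values of $z_k$. The sorted segments again form a staircase, because each $\zeta_j^q$ is nondecreasing.

For $u<1$, the total length of the segments with $j_k=j$ and $z_k\leq u$ is $q_j(u)$. The operators with $z_k=1$ replace $T|\tau|^2$ by $\tau\cdot q^\perp(1)\tau$ in the definition of $g$. By \eqref{e.recursion}, the sorted composition is thus equal to $-\psi_P(q)$. We have shown that
\begin{equation}\label{e.psimin}
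\psi_P(q)=\min_\nu\big\{\Ent(\nu\,|\,P)+\tilde\varphi^\nu(q)\big\}
\end{equation}
for step paths. By continuity, this holds for every $q\in\cQ_T$.

\smallskip
\noindent\emph{Step 3.} We show that $\tilde\varphi^\nu=\varphi^\nu$.

Suppose first that $\nu$ has finite support. The function $h\mapsto\psi_{e^h\nu}(q)$ is within a bounded distance of $-\log\int e^h\d\nu$, so the supremum in \eqref{e.phi} is attained at some $h$. For a step path $q$, this function is smooth by \eqref{e.recursion}, and its gradient at $h$ is $-\nu$. If $\nu'$ is a minimizer in \eqref{e.psimin} for $P=e^h\nu$, then $-\nu'$ is a supergradient at $h$. Hence $\nu'=\nu$, and $\varphi^\nu(q)=\tilde\varphi^\nu(q)$. This extends to all $q$ by continuity.

Consequently, if $P$ has finite support and $\nu$ has the same support, then
\[
\Ent(\nu\,|\,P)+\tilde\varphi^\nu(q)=\sup_h\Big\{\psi_{e^hP}(q)+\int h\,\d\nu\Big\}.
\]
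The left-hand side is therefore convex in $\nu$, on the whole simplex by continuity. For a general $P$, discretize $\nu$ and $P$ along nested finite partitions of $\B$ with vanishing mesh. Both terms converge, so $\nu\mapsto\Ent(\nu\,|\,P)+\tilde\varphi^\nu(q)$ is still convex. It is lower semi-continuous, and by \eqref{e.psimin} its conjugate is $h\mapsto-\psi_{e^hP}(q)$. The Fenchel-Moreau theorem, applied with $P=\nu$, gives $\tilde\varphi^\nu=\varphi^\nu$. This proves \eqref{e.rep}, (1) and (2). Finally, (3) follows from Theorem~\ref{t.chi}, from \eqref{e.coupling}, and from the continuity in $\nu$.
\end{proof}

\subsection{Convexity}

\begin{proposition}\label{p.convex}
For every probability measure $\nu$ on $\B$, the function $\varphi^\nu$ is convex on $\cQ$. Its conjugate is infinite outside $\cQ_1$, and
\begin{equation}\label{e.biconj}
\varphi^\nu(q)=\max_{p\in\cQ_1}\{\la p,q\ra-(\varphi^\nu)^*(p)\}.
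\end{equation}
\end{proposition}

\begin{proof}
We start with convexity. By Proposition~\ref{p.rep}, we may assume that $\nu$ has $m$ atoms $a_1,\dots,a_m$ with masses $\nu_i>0$, and we only need to consider segments $(q^\eps)_{\eps\in[0,1]}$ joining two step paths that vanish near $0$. We identify $h$ with a vector $x\in\R^m$. By \eqref{e.recursion}, we have $\psi_{e^h\nu}(q^\eps)=-\Phi_0(\eps,x)$, where
\begin{align*}
\Phi_n(\eps,x)&=\log\sum_{i=1}^m\nu_i\exp\big(x_i-a_i\cdot(q^\eps)^\perp(1)a_i\big),\\
\Phi_{k-1}(\eps,x)&=\frac1{z_k}\log\E\exp\big(z_k\Phi_k(\eps,x+Z_k^\eps)\big).
\end{align*}
Here $0<z_1<\dots<z_n<1$, and $Z_k^\eps$ is a centered Gaussian vector in $\R^m$ whose covariance is affine in $\eps$.

In this proof, $\nabla$ is the gradient in $x$, and $\sL$ ranges over the operators $b\,\partial_\eps+A\cdot\nabla^2$, with $b\in\R$ and $A$ a constant symmetric matrix. If $\nabla^2G$ is positive definite, we define at each point a quadratic form in $\sL$ by
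\[
\cR_G(\sL)=-\min_{\theta\in\R^m}(\sL+\theta\cdot\nabla)^2G=\nabla\sL G\cdot(\nabla^2G)^{-1}\nabla\sL G-\sL^2G.
\]
Let $\mathbf 1=(1,\dots,1)$. We say that a smooth function $\Phi$ is \emph{$z$-admissible} if
\begin{itemize}
\item its derivatives of positive order are bounded, and $\Phi(\eps,x+c\mathbf 1)=\Phi(\eps,x)+c$;
\item the function $G=e^{z\Phi}$ satisfies $\nabla^2G\geq c\,e^{-C|x|}\id_m$ for some $c,C>0$, and $\cR_G\geq0$ everywhere.
\end{itemize}
The function $\Phi_n$ is $1$-admissible. Indeed, $\sL$ multiplies each of the $m$ terms of $e^{\Phi_n}$ by a constant, and these constants can be cancelled by a choice of $\theta$. Note also that the Hessian $\Gamma=\nabla^2\Phi$ of a $z$-admissible function is positive semi-definite with kernel $\R\mathbf 1$, because $\nabla^2G=zG(\Gamma+z\nabla\Phi\nabla\Phi^*)$, $\Gamma\mathbf 1=0$ and $\mathbf 1\cdot\nabla\Phi=1$.

\smallskip
\noindent\emph{Step 1.} We show that a $z$-admissible function is $z'$-admissible for $0<z'\leq z$.

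The lower bound on the Hessian follows from the formula above. For the sign of $\cR$, since $\tr(A\Gamma A\Gamma)\geq0$, it is enough to prove that
\begin{equation}\label{e.curvature}
\frac{\cR_G(\sL)}{zG}=-\inf_\theta(\sL+\theta\cdot\nabla)^2\Phi-2z\tr(A\Gamma A\Gamma).
\end{equation}
As $\mathbf 1\cdot\nabla G=zG$, we have $-\cR_G(\sL)=\min_{\theta,c}(\sL+\theta\cdot\nabla+c)^2G$. The family of operators $\sL+\theta\cdot\nabla+c$ is preserved under conjugation by the exponential of an affine function of $(\eps,x)$. So $-\cR_G(\sL)/G$ is equal, at a given point, to the minimum of $(\sL+\theta\cdot\nabla+c)^2e^{z\tilde\Phi}$, where $\tilde\Phi$ is $\Phi$ minus its first order Taylor polynomial at that point. There, $e^{z\tilde\Phi}=1+z\tilde\Phi+z^2\tilde\Phi^2/2$ up to terms of order six, and $(A\cdot\nabla^2)^2(\tilde\Phi^2)=2(A\cdot\Gamma)^2+4\tr(A\Gamma A\Gamma)$. Hence
\[
(\sL+\theta\cdot\nabla+c)^2e^{z\tilde\Phi}=(c+zA\cdot\Gamma)^2+z(\sL+\theta\cdot\nabla)^2\Phi+2z^2\tr(A\Gamma A\Gamma),
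\]
which proves \eqref{e.curvature}.

\smallskip
\noindent\emph{Step 2.} We show that if $\Phi_k$ is $z_k$-admissible, then so is $\Phi_{k-1}$.

Let $G=e^{z_k\Phi_k}$ and $\widehat G(\eps,x)=\E G(\eps,x+Z^\eps_k)$. By the heat equation, differentiating $\widehat G$ in $\eps$ amounts to applying $\partial_\eps+A_0\cdot\nabla^2$ under the expectation, for a constant matrix $A_0$. Every derivative of $G$ is bounded by a multiple of $G$, so the same is true of $\widehat G$. The lower bound on the Hessian is also inherited. It remains to check that $\cR_{\widehat G}\geq0$. Up to shifting $A$ by $bA_0$, we may assume that the covariance does not depend on $\eps$. By iteration, we may assume that it has rank one. Thus $\widehat G(\eps,x)=\int G(\eps,x+sv)\phi(s)\,\d s$, where $v\in\R^m$ and $\phi$ is the standard Gaussian density.

We view all quantities as functions of $s$, and denote the derivative in $s$ by a prime. Let $K=\nabla^2G$, $\theta=K^{-1}\nabla\sL G$, $\mathsf M=\phi K$ and $\bar\theta=(\int\mathsf M)^{-1}\int\mathsf M\theta$. Then
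\[
\cR_{\widehat G}(\sL)=\int\phi\,\cR_G(\sL)-V,\qquad V=\int(\theta-\bar\theta)\cdot\mathsf M(\theta-\bar\theta).
\]
For $w\in\R^m$, consider the operator $\sL_w=(v\cdot\nabla)(w\cdot\nabla)$. The quadratic form $\cR_G$ and the associated bilinear form satisfy
\[
\cR_G(\sL_w)=w\cdot(K'K^{-1}K'-K'')w,\qquad\cR_G(\sL,\sL_w)=-w\cdot K\theta'.
\]
We choose $w(s)=\mathsf M(s)^{-1}\int_{-\infty}^s\mathsf M(\theta-\bar\theta)$. The integral over $\R$ vanishes, so $w$ and its derivative grow at most exponentially, as do $\theta$, $K$, $K^{-1}$ and their derivatives. This justifies the following integrations by parts. On the one hand,
\[
V=\int(\theta-\bar\theta)\cdot(\mathsf Mw)'=\int\phi\,\cR_G(\sL,\sL_{w(s)}).
\]
On the other hand, since $\mathsf M'\mathsf M^{-1}\mathsf M'-\mathsf M''=\phi(K'K^{-1}K'-K''+K)$,
\begin{align*}
V&=\int(\mathsf Mw)'\cdot\mathsf M^{-1}(\mathsf Mw)'\\
&=\int w'\cdot\mathsf Mw'+\int w\cdot(\mathsf M'\mathsf M^{-1}\mathsf M'-\mathsf M'')w\geq\int\phi\,\cR_G(\sL_{w(s)}).
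\end{align*}
The Cauchy-Schwarz inequality for the nonnegative form $\cR_G$ now gives $V^2\leq V\int\phi\,\cR_G(\sL)$. Therefore $\cR_{\widehat G}(\sL)\geq0$.

\smallskip
\noindent\emph{Step 3.} Conclusion.

By induction, $\Phi_0$ is $z_1$-admissible. We have $\varphi^\nu(q^\eps)=\max_x\{\sum_i\nu_ix_i-\Phi_0(\eps,x)\}$, and the maximum is nondegenerate modulo $\R\mathbf 1$. By the implicit function theorem, the second derivative in $\eps$ is $-\inf_\theta(\partial_\eps+\theta\cdot\nabla)^2\Phi_0$, evaluated at the maximizer. It is nonnegative by \eqref{e.curvature} with $\sL=\partial_\eps$. Hence $\varphi^\nu$ is convex.

If $p\notin\cQ_1$, then some $p_j$ exceeds $1$ on an interval $[u,1)$. Testing against large multiples of $\mathbf 1_{[u,1)}$ and using Proposition~\ref{p.rep}(1) gives $(\varphi^\nu)^*(p)=+\infty$. To prove \eqref{e.biconj}, we need a subgradient in $\cQ_1$ at each $q$. Let $\nu$ be finitely supported and $h$ be optimal in \eqref{e.phi}. The function $\psi_{e^h\nu}+\int h\,\d\nu$ touches the convex function $\varphi^\nu$ from below at $q$. By Proposition~\ref{p.basic}(1) it is differentiable, with gradient in $\cQ_1$, and this gradient is a subgradient of $\varphi^\nu$. The general case follows by approximating $\nu$, since $\cQ_1$ is compact.
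\end{proof}

\section{The free energy and Hamilton-Jacobi equations}\label{s.hj}

\subsection{Models with a fixed empirical measure}

We fix $\nu\in\cI$ and write $\varphi=\varphi^\nu$. By \eqref{e.coupling}, it suffices to prove \eqref{e.hopf} for one sequence $\nu_N\to\nu$. We choose $\nu_N\in\cI$, by taking the orbits of $\lfloor N/D!\rfloor$ points that approximate $\nu$ and putting the remaining spins at the origin. With $\iota(u)=u\,\id_D$, we define for $q\in\cQ$
\[
U_N(t,q)=\bar F_N^{\nu_N}(t,q^\perp+N^{-1/4}\iota).
\]

\begin{proposition}\label{p.approx}
The function $U_N$ is differentiable, $\nabla U_N$ takes values in $\cQ_1$, and
\[
|\partial_tU_N-\cH(\nabla U_N)|\leq CN^{-1/4}\quad\text{on }(0,+\infty)\times\cQ.
\]
Moreover, $U_N(0,\cdot)\to\varphi$ uniformly on each $\cQ_R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p.basic}(1), the gradient of $U_N$ has coordinates $\Pi_j\cdot\nabla\bar F_N^{\nu_N}$, and these belong to $[0,1]$ because $|\Pi_j\cdot\sigma\sigma'^*|\leq N$. For $s\in\mathscr S_D$, the change of variables $\sigma\mapsto s\sigma$ shows that $\bar F_N^{\nu_N}(t,s\fq s^*)=\bar F_N^{\nu_N}(t,\fq)$. So the gradient at an invariant path is an invariant path. By \eqref{e.reduction} and Theorem~\ref{t.chi}, the announced bound holds when $q$ is smooth.

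For a general $q$, integrate the bound over a time interval and approximate $q$ in $L^1$ by smooth paths. We can then differentiate in time, because $t\mapsto\nabla U_N(t,q)$ is continuous. Indeed, it is weakly continuous by its expression as a Gibbs average, and it takes values in the compact set $\cQ_1$. The last claim follows from Proposition~\ref{p.rep}(3) and the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, except for uniqueness]
Consider the Hopf function
\[
v(t,q)=\max_{p\in\cQ_1}\{\la p,q\ra+t\cH(p)-\varphi^*(p)\}.
\]
The maximum is attained by compactness. By Proposition~\ref{p.convex}, we have $v(0,\cdot)=\varphi$ and $v(t,0)=f^\nu(t)$. Fix $t_*>0$ and $\delta>CN^{-1/4}$. We compare $U_N$ and $v$ on the compact set
\[
\mathcal D=\{(t,q):0\leq t\leq t_*,\ q\in\cQ_{\ell(t_*-t)}\}.
\]
From a point of $\mathcal D$ with $t>0$, one can move inside $\mathcal D$ in any direction $(-1,b)$ with $b\in\cQ_\ell$. For $p,p'\in\cQ_1$, the path $b(p,p')=\int_0^1\nabla\xi_\perp(\lambda p+(1-\lambda)p')\,\d\lambda$ belongs to $\cQ_\ell$, and
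\begin{equation}\label{e.secant}
\cH(p)-\cH(p')=\la p-p',b(p,p')\ra.
\end{equation}

\smallskip
\noindent\emph{Step 1.} We show that the minimum of $U_N-v+\delta t$ on $\mathcal D$ is attained at $t=0$.

Suppose that it is attained at $(t,q)$ with $t>0$. Let $p_0=\nabla U_N(t,q)$, and let $p$ be optimal in $v(t,q)$. The point $(t,q)$ remains a minimum if $v$ is replaced by the affine function associated with $p$. Differentiating in the direction $(-1,b(p_0,p))$ and using \eqref{e.secant}, we get $-\partial_tU_N+\cH(p_0)\geq\delta$. This contradicts Proposition~\ref{p.approx}.

\smallskip
\noindent\emph{Step 2.} We show that the maximum of $U_N-v-\delta t$ on $\mathcal D$ is attained at $t=0$.

Suppose that it is attained at $(t,q)$ with $t>0$. Let $p_0=\nabla U_N(t,q)$, and let $\mathcal M$ be the set of maximizers in $v(t,q)$. The envelope theorem gives, for every $b\in\cQ_\ell$,
\begin{equation}\label{e.envelope}
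\delta-\partial_tU_N(t,q)\leq\max_{p\in\mathcal M}\{\la p-p_0,b\ra-\cH(p)\}.
\end{equation}
Let $\varrho$ be a finitely supported probability measure on $\mathcal M$, with barycenter $\bar p$. As $\varphi^*$ is convex,
\[
v(t,q)\geq\la\bar p,q\ra+t\cH(\bar p)-\varphi^*(\bar p)\geq v(t,q)+t\cH(\bar p)-t\int\cH\,\d\varrho.
\]
Thus $\int\cH\,\d\varrho\geq\cH(\bar p)$. With $b=b(\bar p,p_0)$, it follows from \eqref{e.secant} that
\[
\int\big(\la p-p_0,b\ra-\cH(p)\big)\,\d\varrho(p)\leq-\cH(p_0).
\]
By the minimax theorem \cite{fan}, a single $b$ in the compact convex set $\cQ_\ell$ satisfies this inequality for all $\varrho$. Then \eqref{e.envelope} gives $\partial_tU_N-\cH(p_0)\geq\delta$, which is again a contradiction.

\smallskip
\noindent\emph{Step 3.} Conclusion.

The first two steps give $|U_N(t_*,0)-v(t_*,0)|\leq\delta t_*+\sup_{\cQ_{\ell t_*}}|U_N(0,\cdot)-\varphi|$. Since $|U_N(t_*,0)-\bar F_N^{\nu_N}(t_*)|=O(N^{-1/4})$, this proves \eqref{e.hopf}.

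Now let $p$ be a maximizer in \eqref{e.hopf} and $q^*=t\nabla\xi_\perp(p)$. For $p'\in\cQ_1$ and $\lambda\in(0,1)$, the convexity of $\varphi^*$ and the optimality of $p$ yield
\[
\varphi^*(p')-\varphi^*(p)\geq\frac t\lambda\big(\cH(p+\lambda(p'-p))-\cH(p)\big).
\]
Letting $\lambda\to0$, we see that $p$ maximizes $\la\cdot,q^*\ra-\varphi^*$. By \eqref{e.biconj}, this means that $\varphi(q^*)-\la p,q^*\ra=-\varphi^*(p)$, so the infimum in \eqref{e.hopf} is attained at $q^*$.
\end{proof}

\subsection{Balanced models}

\begin{proof}[Proof of Theorem~\ref{t.balanced}, except for uniqueness]
By \eqref{e.coupling}, the map $\nu\mapsto f^\nu(t)$ is Lipschitz on the compact set $\cI$, so the minimum in \eqref{e.balanced} is attained. We call it $f(t)$.

\smallskip
\noindent\emph{Step 1.} We prove \eqref{e.balanced}.

Let $\nu\in\cI$, and let $A$ be an open or closed ball of radius $\eta$ around $\nu$. We apply \eqref{e.coupling} to the measure $P_N$ conditioned on $\{\mu_\sigma\in A\}$. By Theorem~\ref{t.main}, if this event has positive probability, the free energy restricted to it is
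\[
-\frac1N\log P_N(\mu_\sigma\in A)+f^\nu(t)+O(\eta)+o_N(1).
\]
Taking $\eta<\eps$, using Sanov's theorem and letting $\eta\to0$, we get $\limsup_N\bar F_N^\eps(t)\leq f(t)$.

Conversely, $\Sigma_N^\eps$ is covered by finitely many such events, with closed balls of radius $2\eps$ that do not depend on $N$. By the Gaussian Poincar\'e inequality, the logarithm of any restricted partition function has variance $O(N)$. So the free energy of the union is the smallest of the restricted free energies, up to $o_N(1)$. By Sanov's theorem, there exist $\nu_\eps\in\cI$ and $\nu'_\eps$ with $\dist(\nu_\eps,\nu_\eps')\leq2\eps$ and
\[
\liminf_N\bar F_N^\eps(t)\geq\Ent(\nu_\eps'\,|\,P_1)+f^{\nu_\eps}(t)-O(\eps).
\]
We conclude by compactness and the lower semi-continuity of the entropy.

\smallskip
\noindent\emph{Step 2.} Assuming that $\xi_\perp$ is convex, we show that for every $\nu\in\cI$ and $R\geq t\ell$,
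\begin{equation}\label{e.hopflax}
f^\nu(t)=\sup_{q\in\cQ_R}\{\varphi^\nu(q)-(t\cH)^*(q)\}.
\end{equation}

Given $q$, choose $p$ optimal in \eqref{e.biconj}. Then $\varphi^\nu(q)-(t\cH)^*(q)\leq t\cH(p)-(\varphi^\nu)^*(p)$. Conversely, given $p\in\cQ_1$, the path $q=t\nabla\xi_\perp(p)$ is in $\cQ_R$, and $(t\cH)^*(q)=\la p,q\ra-t\cH(p)$ by convexity. Hence $t\cH(p)-(\varphi^\nu)^*(p)\leq\varphi^\nu(q)-(t\cH)^*(q)$.

\smallskip
\noindent\emph{Step 3.} We exchange the minimum over $\nu$ and the supremum over $q$.

The function $\Ent(\nu\,|\,P_1)+\varphi^\nu(q)$ is convex in $\nu$ by Proposition~\ref{p.rep}(2), and it is unchanged when $\mathscr S_D$ acts on $\nu$. Averaging over the group gives
\begin{equation}\label{e.psiinv}
\psi_{P_1}(q)=\min_{\nu\in\cI}\{\Ent(\nu\,|\,P_1)+\varphi^\nu(q)\}.
\end{equation}
By Lemmas~\ref{l.conjugate} and~\ref{l.rearrangement} and Proposition~\ref{p.rep}(1), the function $\varphi^\nu-(t\cH)^*$ is mixture-concave. We can therefore apply the minimax theorem \cite{fan}, with $\nu$ in the compact convex set $\cI$, and with $q\in\cQ_R\cap\{(t\cH)^*<+\infty\}$ identified with its $r$ laws. We obtain
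\[
f(t)=\sup_{q\in\cQ_R}\{\psi_{P_1}(q)-(t\cH)^*(q)\}.
\]
This holds for every $R\geq t\ell$, so $f(t)=\cP(t)$. The supremum is attained because $\cQ_R$ is compact and the functional is upper semi-continuous.
\end{proof}

\section{Uniqueness of the optimizer}\label{s.unique}

\subsection{Strict concavity}

We do not know that the supremum in \eqref{e.rep} is attained, so we work with maximizing sequences. Let $X_n$ be $\R^D$-valued functions of $\omega$. We say that a sequence $Q_n\in\mathcal C(\nu)$ is \emph{asymptotically optimal for $X_n$} if it maximizes $\E_Q[\tau\cdot X_n]-I(Q)$ over $\mathcal C(\nu)$ up to an error that tends to $0$. We denote the covariance matrix of $\nu$ by $\Cov(\nu)$.

\begin{lemma}\label{l.stability}
Let $X_n$ and $X_n'$ be bounded in $L^4(\W)$. If the same sequence $Q_n$ is asymptotically optimal for $X_n$ and for $X_n'$, then $\Cov(\nu)\cdot\Cov(X_n-X_n')\to0$.
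\end{lemma}

\begin{proof}
Let $\mathbf P=\W\otimes\nu$, let $\pi_n$ be the density of $Q_n$ with respect to $\mathbf P$, and let $\eps_n\to0$ bound the two errors.

\smallskip
\noindent\emph{Step 1.} We show that $\lim_{\eta\to0}\limsup_n\mathbf P(\pi_n\leq\eta)=0$.

For $\lambda\in(0,1)$, the function
\begin{equation}\label{e.gap}
\chi_\lambda(y)=(1-\lambda)y\log y-((1-\lambda)y+\lambda)\log((1-\lambda)y+\lambda)
\end{equation}
is continuous and nonnegative on $\R_+$, and $\chi_\lambda(0)=\lambda\log(1/\lambda)$. We have
\[
I((1-\lambda)Q_n+\lambda\mathbf P)=(1-\lambda)I(Q_n)-\int\chi_\lambda(\pi_n)\,\d\mathbf P.
\]
Comparing $Q_n$ with this competitor gives $\int\chi_\lambda(\pi_n)\,\d\mathbf P\leq\eps_n+2\lambda\E|X_n|$. The double limit is thus $O(1/\log(1/\lambda))$ for every $\lambda$.

\smallskip
\noindent\emph{Step 2.} Conclusion.

Let $Y_n=X_n-X_n'$, and define on two copies of the space
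\begin{align*}
\Theta_n&=(\tau-\tau')\cdot(Y_n(\omega)-Y_n(\omega')),\\
w_n&=\min\{\pi_n(\omega,\tau)\pi_n(\omega',\tau'),\ \pi_n(\omega,\tau')\pi_n(\omega',\tau)\}.
\end{align*}
Let $k_n(\omega,\tau)=\int w_n\operatorname{sgn}(\Theta_n)\,\d\mathbf P(\omega',\tau')$. The integrand changes sign when we exchange $\tau$ and $\tau'$, or $\omega$ and $\omega'$. Hence both marginals of $k_n\mathbf P$ vanish, and
\[
\int\tau\cdot Y_n\,k_n\,\d\mathbf P=\frac14\int w_n|\Theta_n|\,\d\mathbf P^{\otimes2}.
\]
We also have $|k_n|\leq\pi_n$. For $\eta\in(0,1)$, the measures $Q_n^\pm=(\pi_n\pm\eta k_n)\mathbf P$ are thus in $\mathcal C(\nu)$, and $I(Q_n^+)+I(Q_n^-)-2I(Q_n)\leq2\eta^2$. Using $Q_n^+$ as a competitor for $X_n$ and $Q_n^-$ as a competitor for $X_n'$, we obtain
\[
\frac\eta4\int w_n|\Theta_n|\,\d\mathbf P^{\otimes2}\leq2\eps_n+2\eta^2.
\]
So $w_n\Theta_n\to0$ in $L^1$. By Step~1, $\Theta_n\to0$ in probability, and hence in $L^2$. It remains to note that $\int\Theta_n^2\,\d\mathbf P^{\otimes2}=4\Cov(\nu)\cdot\Cov(Y_n)$.
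\end{proof}

\begin{proposition}\label{p.strict}
Let $\nu\in\cI$, $q^0,q^1\in\cQ$ and $q=[q^0,q^1]_{1/2}$. If $q_j^0\neq q_j^1$ for some index $j$ that is active for $\nu$, then
\[
\varphi^\nu(q)>\frac{\varphi^\nu(q^0)+\varphi^\nu(q^1)}2.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p.rep}(1), it is enough to rule out equality, so we assume that equality holds. Choose $T$ such that $q^0,q^1\in\cQ_T$, and let $(Q_n,\gamma_n)$ be a maximizing sequence in \eqref{e.rep} for $q$. Since $\cJ(\cdot,\cdot,q)$ is the average of $\cJ(\cdot,\cdot,q^0)$ and $\cJ(\cdot,\cdot,q^1)$, this sequence is also maximizing for $q^0$ and for $q^1$. Let $M_1^n,\dots,M_r^n$ be the associated martingales, and set
\[
X_n^i=\sqrt2B+2\sum_{k=1}^r\int_0^T\zeta_k^{q^i}(y)M_k^n(y)\,\d y.
\]
If $M_k$ is associated with another coupling $Q$ and the same staircase, then $\E|M_k|^2\geq2\E_Q[\tau\cdot M_k^n]-\E|M_k^n|^2$, with equality for $Q=Q_n$. Therefore
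\begin{multline}\label{e.linear}
\cJ(Q,\gamma_n,q^i)-\cJ(Q_n,\gamma_n,q^i)\\
\geq\big(\E_Q[\tau\cdot X_n^i]-I(Q)\big)-\big(\E_{Q_n}[\tau\cdot X_n^i]-I(Q_n)\big).
\end{multline}
So $Q_n$ is asymptotically optimal for both $X_n^0$ and $X_n^1$.

\smallskip
\noindent\emph{Step 1.} We find $a<b$ such that $\E|M_j^n(b)-M_j^n(a)|^2\to0$.

Let $Y_n=X_n^0-X_n^1$. The matrix $\Cov(\nu)$ commutes with every $\Pi_k$, so $Y_n-\E Y_n$ takes values in the range of $\Cov(\nu)$. Lemma~\ref{l.stability} then gives $\Cov(Y_n)\to0$. Let $e_n(y)=\E|M_j^n(y)-\E M_j^n(y)|^2$, which is nondecreasing in $y$, and let $A(y)=\int_y^T(\zeta_j^{q^0}-\zeta_j^{q^1})$. By the martingale property,
\[
\E|\Pi_j(Y_n-\E Y_n)|^2=4\int_{[0,T]}A(y)^2\,\d e_n(y),
\]
where $e_n$ is extended by $0$ to the left of the origin. The function $A$ is continuous, and it is not identically zero because $q_j^0\neq q_j^1$. Choose $[a,b]\subset(0,T)$ on which $A$ does not vanish. Then $e_n(b)-e_n(a)\to0$, as desired.

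\smallskip
\noindent\emph{Step 2.} We reach a contradiction by reflecting $B_j$ on $[a,b]$.

Let $Z=B_j(b)-B_j(a)$. This vector is measurable with respect to $\mathcal F_{s_j(b)}$ and independent of $\mathcal F_{s_j(a)}$. By Step~1,
\[
\E_{Q_n}[\tau\cdot Z]=\E[(M_j^n(b)-M_j^n(a))\cdot Z]\to0.
\]
The map that changes the sign of the increments of $B_j$ on $[a,b]$ preserves $\W$ and the filtration of every staircase, and it sends $B$ to $B-2Z$. If $\tilde Q$ is the image of $Q\in\mathcal C(\nu)$ under this map, then
\[
\cJ(Q,\gamma_n,q^0)-2\sqrt2\,\E_Q[\tau\cdot Z]=\cJ(\tilde Q,\gamma_n,q^0)\leq-\varphi^\nu(q^0).
\]
For $Q=Q_n$, the left-hand side converges to $-\varphi^\nu(q^0)$. Together with \eqref{e.linear}, this shows that $Q_n$ is asymptotically optimal for $X_n^0-2\sqrt2Z$. It is also asymptotically optimal for $X_n^0$, so Lemma~\ref{l.stability} gives $(b-a)\Cov(\nu)\cdot\Pi_j=0$. This is impossible, since $j$ is active.
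\end{proof}

\subsection{Uniqueness}

\begin{proof}[End of the proof of Theorem~\ref{t.main}]
Let $p^0$ and $p^1$ be two maximizers of $t\cH-(\varphi^\nu)^*$, and let $p=[p^0,p^1]_{1/2}$. The function $\cH$ is mixture-concave by Lemma~\ref{l.rearrangement}, and so is $-(\varphi^\nu)^*$ by Lemma~\ref{l.conjugate} and Proposition~\ref{p.rep}(1). Hence $p$ is a maximizer too, and $\cH(p)=\frac12(\cH(p^0)+\cH(p^1))$.

Let $q=t\nabla\xi_\perp(p)$ and $q^i=t\nabla\xi_\perp(p^i)$. By Lemma~\ref{l.rearrangement}, we have $q=[q^0,q^1]_{1/2}$ and $\la p,q\ra=\frac12(\la p^0,q^0\ra+\la p^1,q^1\ra)$. We have seen in Section~\ref{s.hj} that
\[
f^\nu(t)=\varphi^\nu(q)-\la p,q\ra+t\cH(p),
\]
and the same identity holds for $(p^0,q^0)$ and $(p^1,q^1)$. It follows that $\varphi^\nu(q)=\frac12(\varphi^\nu(q^0)+\varphi^\nu(q^1))$. By Proposition~\ref{p.strict}, the paths $q^0$ and $q^1$ agree at every active index.
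\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.balanced}]
Suppose that two maximizers $q^0,q^1$ of $\psi_{P_1}-(t\cH)^*$ differ at an index $j$ that is active for $P_1$. Let $q=[q^0,q^1]_{1/2}$, and let $\nu\in\cI$ be a minimizer in \eqref{e.psiinv} for this path.

We first check that $j$ is active for $\nu$. Let $\pi=\d\nu/\d P_1$, and compare $\nu$ with $(1-\lambda)\nu+\lambda P_1$. By Proposition~\ref{p.rep}(3), with $\chi_\lambda$ as in \eqref{e.gap},
\[
P_1(\pi=0)\,\lambda\log(1/\lambda)\leq\int\chi_\lambda(\pi)\,\d P_1=O(\lambda).
\]
Letting $\lambda\to0$ shows that $\nu$ is equivalent to $P_1$. Proposition~\ref{p.strict} and \eqref{e.psiinv} now give
\[
\psi_{P_1}(q)>\Ent(\nu\,|\,P_1)+\frac{\varphi^\nu(q^0)+\varphi^\nu(q^1)}2\geq\frac{\psi_{P_1}(q^0)+\psi_{P_1}(q^1)}2.
\]
Since $(t\cH)^*$ is mixture-convex, the path $q$ does strictly better than $q^0$ and $q^1$, a contradiction.
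\end{proof}

\section{Nonconvex models without the constraint}\label{s.free}

In this section $\xi$ is diagonal, so $r=1$.

\subsection{The unconstrained free energy}

\begin{proof}[Proof of Theorem~\ref{t.free}]
(1) Choose $\kappa$ with $\xi(aa^*)<\kappa<\xi_\perp(\rho)$. Let $A$ be a ball around $a$, small enough that $\xi(\sigma\sigma^*/N)\leq\kappa$ for all $N$ and $\sigma\in A^N$. Restricting \eqref{e.fe} to $A^N$ and applying Jensen's inequality, we get
\[
\bar F_N(t)\leq\kappa t-\log P_1(A).
\]
On the other hand, test \eqref{e.scalar} with the constant path $q=t\xi_\perp'(\rho)$. With $Z$ a standard Gaussian vector, we have
\[
\psi_{P_1}(q)=-\E\log\int e^{\sqrt{2q}Z\cdot\tau-q|\tau|^2}\,\d P_1(\tau)\geq q\rho-\sqrt{2qD},
\]
and $t\xi_\perp^*(q/t)=q\rho-t\xi_\perp(\rho)$. Hence $\cP(t)\geq t\xi_\perp(\rho)-O(\sqrt t)$, and the claim follows.

(2) By assumption, the ratio between the restricted and the full partition functions is bounded below with a probability that is bounded below. The logarithms of both have variance $O(N)$, so $\bar F_N^\eps(t)-\bar F_N(t)\to0$ for every $\eps>0$. We conclude by Theorem~\ref{t.balanced}.

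For the measure in the statement, flipping an even number of coordinates of one spin preserves $P_N$. It also preserves the law of $H_N$, because $\xi$ is diagonal. Under $\E\la\cdot\ra$, and given the sign of the product of the coordinates of each spin, the spins are therefore independent, each being uniform among the vectors with the prescribed sign. Both of these uniform measures belong to $\cI$. By the law of large numbers, $\E\la\mathbf 1_{\Sigma_N^\eps}\ra\to1$.
\end{proof}

\subsection{Symmetry breaking at fixed self-overlap}

In the following example, each of the two species can carry its self-overlap in two ways. It can use a few large spins, which freeze, or many small ones, which do not freeze but have an entropic cost. The best arrangement is for the two species to make different choices.

\begin{proof}[Proof of Theorem~\ref{t.selfoverlap}]
We use spins in $[0,1]^2$. Dividing them by $2$ and multiplying $t$ by $16$ brings them into $\B$ without changing the free energies. Let $\delta>0$ be small, and set $s=\delta^3$ and $t=12\delta^{-5}$. Let $\pi$ be the probability measure on $\{0,\delta,1\}$ with $\pi(\{1\})=s$ and $\pi(\{\delta\})=e^{-6}\delta$, and let $P_1=\pi\otimes\pi$. For a constant path $q>0$, formula \eqref{e.rep} with $T=q$ reads
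\begin{equation}\label{e.rs}
\varphi^\nu(q)=q\int|\tau|^2\,\d\nu-\sup_{Q\in\mathcal C(\nu)}\big\{\sqrt2\,\E_Q[\tau\cdot B]-I(Q)\big\},
\end{equation}
where $B$ is a centered Gaussian vector with covariance $q\,\id_2$.

\smallskip
\noindent\emph{Step 1.} We show that the infimum over $\cI\cap\mathcal M_s$ is at least $7\delta-o(\delta)$.

Let $\nu\in\cI\cap\mathcal M_s$ have finite entropy. For some $x\in[0,1]$, each marginal of $\nu$ gives mass $xs$ to $1$ and mass $(1-x)\delta$ to $\delta$. Testing the entropy against the function $6(\mathbf 1_{\{\tau_1=\delta\}}+\mathbf 1_{\{\tau_2=\delta\}})$ gives
\[
\Ent(\nu\,|\,P_1)\geq12(1-x)\delta-2\delta.
\]
Here $\xi_\perp(y)=y^2/4$, so \eqref{e.hopflax} gives $f^\nu(t)\geq\varphi^\nu(q)-q^2/t$ for the constant path $q=txs$. Write $\tau=\tau'+\tau''$, where $\tau'$ keeps the coordinates equal to $\delta$ and $\tau''$ keeps those equal to $1$. By the Gibbs variational principle conditionally on $\tau$, and by H\"older's inequality,
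\begin{gather*}
\sqrt2\,\E_Q[\tau'\cdot B]-I(Q)\leq q\,\E|\tau'|^2=2q(1-x)s,\\
\E_Q[\tau''\cdot B]=O(\sqrt q\,s^{3/4})=O(\delta^{5/4}).
\end{gather*}
By \eqref{e.rs}, we get $f^\nu(t)\geq2qxs-q^2/t-o(\delta)=12x^2\delta-o(\delta)$, uniformly in $\nu$. The claim follows from $1-x+x^2\geq3/4$.

\smallskip
\noindent\emph{Step 2.} We construct $\nu_*$ for which the left-hand side is at most $6\delta+o(\delta)$.

Under $\nu_*$, let the two coordinates be independent, with $\tau_1=1$ with probability $s$, with $\tau_2=\delta$ with probability $\delta$, and with each coordinate equal to $0$ otherwise. Then $\nu_*\in\mathcal M_s$, and
\[
\Ent(\nu_*\,|\,P_1)=(5+2e^{-6})\delta+o(\delta)\leq6\delta.
\]
By \eqref{e.coupling}, we may assume that the $\nu_N$ are carried by the support of $\nu_*$. We use Jensen's inequality to take the average over the first row of $\sigma$ out of the logarithm. Given this row, $\sqrt{2t}H_N$ acts on the second row as a field with independent Gaussian entries, whose variance tends to $2ts$. The second row is uniformly distributed, independently on the two groups of sites defined by the first row, with types converging to the law of $\tau_2$. By Proposition~\ref{p.rep}(3),
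\[
\limsup_N\bar F_N^{\nu_N}(t)\leq\varphi^{\nu'}(ts),
\]
where $\nu'$ is the law of $(0,\tau_2)$ under $\nu_*$.

Let $Z$ be the second coordinate of $B/\sqrt{ts}$, and let $g\geq0$ be a bounded function with $\E g(Z)=1$. In \eqref{e.rs}, choose the coupling under which $\tau_2=\delta$ with conditional probability $\delta g(Z)$. Then $I(Q)=\delta\,\E[g(Z)\log g(Z)]+O(\delta^2)$. Since $ts\delta^2=12$, we obtain
\[
\limsup_{\delta\to0}\frac{\varphi^{\nu'}(ts)}\delta\leq12-\E\big[g(Z)\big(\sqrt{24}\,Z-\log g(Z)\big)\big].
\]
The supremum of the last expectation over $g$ is $\log\E e^{\sqrt{24}Z}=12$. Hence $\varphi^{\nu'}(ts)\leq o(\delta)$, and the theorem holds for $\delta$ small enough.
\end{proof}

\end{document}
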